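\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\G}{\mathrm{G}_{\mathscr{A}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dvol}{\mathrm{dvol}_g}
\newcommand{\eps}{\varepsilon}

\title[Narrow capture for geodesic L\'evy flights]{A Short Proof of the Narrow
Capture Asymptotics for Geodesic L\'evy Flights}
\author{Claude}
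\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chaubet, Guedes Bonthonneau, Lefeuvre
and Tzou on the expected time that a geodesic L\'evy flight needs to reach a
small ball in the sphere, the flat torus or an Anosov manifold. Up to a constant,
the expected time is a limit of Green potentials of probability measures on the
ball, and the asymptotics follow from this positivity without solving any
boundary value problem. On Anosov manifolds, long jumps are controlled by
integrating a transport equation along geodesics. The proof also gives
remainder estimates and removes one hypothesis from the result on the sphere.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{L\'evy flight foraging hypothesis} proposes that an animal looking for
scarce food does better with occasional long jumps than with Brownian motion.
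One quantitative test is the \emph{narrow capture problem}, which asks for the
expected time taken by a random motion to reach a ball of radius $\eps\to0$.
For Brownian motion on surfaces we refer to \cite{NTTT}. For the geodesic L\'evy
flights of Applebaum--Estrade \cite{AE}, the problem was solved on the sphere,
the flat torus and Anosov manifolds by Chaubet, Guedes Bonthonneau, Lefeuvre and
Tzou \cite{CGLT}. Since then, the two motions have been compared on the
two-dimensional torus \cite{TT}, the generator has been studied in the presence
of conjugate points \cite{Tul}, and the method of \cite{CGLT} has been adapted to
Zoll surfaces \cite{CGT}.

The proof in \cite{CGLT} has three substantial parts. Long jumps on an Anosov
manifold are shown to be smoothing, using wavefront sets and the absolute
continuity of the weak stable foliation. An integral equation on the target is
then solved with the help of the $\mu$-transmission calculus \cite{Gru}.
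Finally, its solution is identified with the expected time through the $L^m$
theory of the killed semigroup. The purpose of this article is to replace the
first part by an estimate on the distance function, and to show that the other
two can be dispensed with.

\subsection{Main result}

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension
$n\geqslant2$, with distance $d$, volume $|M|$ and injectivity radius
$r_{\mathrm{inj}}$. Fix $\alpha\in(0,1)$. The geodesic L\'evy flight
$(X_t)_{t\geqslant0}$ of \cite{AE} is a c\`adl\`ag Feller process whose generator
acts on $f\in C^\infty(M)$ by
\begin{equation}\label{eq:A}
\A f(p)=C(n,\alpha)\,\mathrm{p.v.}\!\int_{T_pM}
\frac{f(\exp_pv)-f(p)}{|v|^{n+2\alpha}}\,\dd v,
\qquad
C(n,\alpha)=\frac{4^\alpha\Gamma(n/2+\alpha)}{\pi^{n/2}|\Gamma(-\alpha)|}.
\end{equation}
Let $B_\eps$ be the open geodesic ball of radius $\eps$ about a fixed point
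$p_0$, and set
\[
\tau_\eps=\inf\{t\geqslant0\mid X_t\in\overline{B_\eps}\},\qquad
u_\eps(p)=\E_p(\tau_\eps),
\]
where $\E_p$ is the expectation for the process started at $p$. We write
$\langle f\rangle=|M|^{-1}\int_Mf\,\dvol$. Throughout, $M$ is the round unit
sphere $\mS^n$, the flat torus $\T^n$, or an \emph{Anosov} manifold, that is, one
whose geodesic flow is Anosov.

\begin{thm}\label{thm:main}
There are constants $c(n,\alpha)>0$ and, when $n>1+4\alpha$,
$\tilde c(n,\alpha)>0$ such that the following holds as $\eps\to0$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\langle u_\eps\rangle\sim|M|\,c(n,\alpha)\,\eps^{2\alpha-n}$.
\item If $p\neq p_0$, and also $p\neq-p_0$ when $M=\mS^n$, then
\[
u_\eps(p)-\langle u_\eps\rangle\to|M|\,\G(p,p_0),
\]
where $\G$ is the Green's function of $\A$ (see Corollary \ref{cor:green}).
\item If $M=\mS^n$ and $n>1+4\alpha$, then
\[
u_\eps(-p_0)-\langle u_\eps\rangle\sim-|M|\,\tilde c(n,\alpha)\,\eps^{1+4\alpha-n}.
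\]
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{CGLT}, without the further assumption $(n-4)\alpha<1$
made there in (iii). No result of that paper is used below.

\subsection{Results on the generator}

For $0<s<n$ and small $t>0$, put
\[
\gamma_s=\frac{\Gamma(\frac{n-s}2)}{2^s\pi^{n/2}\Gamma(\frac s2)},\qquad
\omega_s(t)=\begin{cases}t+t^{n-s},& s\neq n-1,\\ t|\log t|,& s=n-1.\end{cases}
\]
Put also $b=C(n,\alpha)\sum_{k\in\Z}|(2k+1)\pi|^{-1-2\alpha}$. On the sphere, let
$\J f(p)=f(-p)$. We denote by $\Psi^m$ the pseudodifferential operators of order
$m$ on $M$.

\begin{thm}\label{thm:generator}
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $M$ is $\T^n$ or Anosov, then $\A\in\Psi^{2\alpha}$, with principal symbol
$-|\xi|^{2\alpha}$.
\item If $M=\mS^n$, then $\A=A+Q\J$, where $A\in\Psi^{2\alpha}$ and $Q\in\Psi^{-1}$
have principal symbols $-|\xi|^{2\alpha}$ and $b\gamma_1^{-1}|\xi|^{-1}$. The
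operators $A,Q,\J$ commute.
\end{enumerate}
\end{thm}

This description of $\A$ is due to \cite{CGLT}, as is the separation of short
and long jumps from which we start. Our proof of (i) is different. We show that
on the universal cover, the logarithm of the volume density in polar coordinates
has bounded derivatives of every positive order. This is an instance of the
bounded distortion principle of hyperbolic dynamics, and it builds on the
classical Riccati estimates of Green \cite{Gre} and Eberlein \cite{Ebe}.

\begin{cor}\label{cor:green}
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $V\in C^\infty(M)$ is non-negative and not identically zero, then $\A-V$
is a bijection of $C^\infty(M)$.
\item The operator $\A$ is a bijection of the space of smooth functions with mean
zero. Let $\A^+$ be its inverse, extended by $0$ on constants. The kernel $\G(p,q)$
of $\A^+$ is integrable in $q$, is smooth for $q\neq p$ ($q\neq\pm p$ on the
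sphere), and satisfies, uniformly near the diagonal,
\begin{equation}\label{eq:Gdiag}
\G(p,q)=-\gamma_{2\alpha}\,d(p,q)^{2\alpha-n}
\bigl(1+\Oh(\omega_{2\alpha}(d(p,q)))\bigr).
\end{equation}
\item If $M=\mS^n$ and $s:=1+4\alpha<n$, then as $q\to p_0$,
\begin{equation}\label{eq:Ganti}
\G(-p_0,q)\sim-b\gamma_1^{-1}\gamma_s\,d(p_0,q)^{s-n}.
\end{equation}
\end{enumerate}
\end{cor}

\subsection{Applications to random searches}

For $0<s<n$, let
\begin{equation}\label{eq:kappa}
\kappa_s=\frac{\Gamma(\frac{n-s}2)\,\Gamma(\frac n2+1-\alpha)}
{2^s\pi^{n/2}\,\Gamma(\frac s2+1-\alpha)\,\Gamma(\frac n2)}.
\end{equation}
We prove Theorem \ref{thm:main} in the following sharper form.

\begin{thm}\label{thm:precise}
Theorem \ref{thm:main} holds with $c(n,\alpha)=\kappa_{2\alpha}$ and
$\tilde c(n,\alpha)=b\gamma_1^{-1}\kappa_{1+4\alpha}$. The relative error in
\emph{(i)} is $\Oh(\omega_{2\alpha}(\eps))$, and the error in \emph{(ii)} is
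$\Oh(\eps)$.
\end{thm}

These remainders are at least as small as those of \cite{CGLT}.\footnote{We
compare with the arXiv version of \cite{CGLT}. The constant $c(n,\alpha)$ agrees
with the one given there for $n\geqslant3$. For $n=2$ we find
$4^{-\alpha}(1-\alpha)\Gamma(1-\alpha)^2/\pi$, whereas that version has $\pi^2$ in
the denominator.}

The idea is as follows. Instead of stopping the process on the target, we kill
it there at a large smooth rate $V$. The expected lifetime $w$ is a smooth
positive solution of $\A w=Vw-1$. Hence $w-\langle w\rangle$ is $|M|$ times the
Green potential of a \emph{probability} measure on the target. Point (ii) holds
for every such potential. Point (i) follows by averaging against the equilibrium
measure of the ball, which eliminates the unknown measure. Point (iii) follows
from $w\geqslant0$, which forces the unknown measure to approach equilibrium.

The individual tools are classical. Killing at a large rate goes back to Kac
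\cite{Kac} and Getoor \cite{Get}. It also appears in \cite{CGLT}, where it serves
to identify the generator of the killed semigroup; here we estimate the
approximations themselves and never need an equation for their limit. The
potential formula is an analogue of the expression for hitting times of a finite
Markov chain in terms of its Green's function, see \cite[Chapter 2]{AF} and
\cite{Bev}. The averaging step is the reciprocity argument of potential theory
\cite{Lan}.

\subsection{Structure of the paper}

The standard facts we use are collected in \S\ref{sec:prelim}. Theorem
\ref{thm:generator} and Corollary \ref{cor:green} are proved in
\S\ref{sec:generator}. In \S\ref{sec:time} we state the potential formula and
deduce Theorems \ref{thm:main} and \ref{thm:precise}. The formula is proved in
\S\ref{sec:formula}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Microlocal analysis}

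We need only the basic calculus: composition, Sobolev boundedness and elliptic
parametrices \cite[\S18.1]{Hor}. Principal symbols of order $m$ are taken modulo
$S^{m-1}$. We also use two standard facts about kernels.

For $m>-n$, let $h_m$ be the inverse Fourier transform of $|\xi|^m$ on $\R^n$.
Thus $h_{-s}=\gamma_s|v|^{s-n}$ for $0<s<n$. The constant $C(n,\alpha)$ is such that
\[
h_{2\alpha}[F]=-C(n,\alpha)\,\mathrm{p.v.}\!\int_{\R^n}(F(v)-F(0))|v|^{-n-2\alpha}\,\dd v,
\]
where brackets denote the action on a test function. Let
$\beta\in C_c^\infty((-r_{\mathrm{inj}},r_{\mathrm{inj}}))$ be even, and define
\[
T_{m,\beta}f(p)=h_m\bigl[v\mapsto\beta(|v|)f(\exp_pv)\bigr].
\]
The Fourier transform of $\beta(|v|)h_m$ is a symbol with leading term
$\beta(0)|\xi|^m$, and $(p,v)\mapsto(p,\exp_pv)$ is a system of coordinates near
the diagonal. By the invariance of conormal distributions \cite[\S18.2]{Hor},
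\begin{equation}\label{eq:quant}
T_{m,\beta}\in\Psi^m,\quad\text{with principal symbol }\beta(0)|\xi|^m.
\end{equation}

Next, for $s>0$, the kernel of $T\in\Psi^{-s}$ is a function, smooth off the
diagonal. Near the diagonal it is $\Oh(d^{s-n})$, $\Oh(|\log d|)$ or $\Oh(1)$
according as $s<n$, $s=n$ or $s>n$; see \cite[Chapter 7, \S2]{Tay}. Suppose that
$s<n$ and that $T$ has principal symbol $|\xi|^{-s}$. Applying these bounds to
$T-T_{-s,\beta}\in\Psi^{-s-1}$, with $\beta(0)=1$, gives
\begin{equation}\label{eq:kernel}
T(p,q)=\gamma_s\,d^{s-n}\bigl(1+\Oh(\omega_s(d))\bigr),\qquad d=d(p,q)\to0.
\end{equation}
Adding a bounded function to the kernel does not affect \eqref{eq:kernel}.

\subsection{Anosov manifolds}\label{ssec:anosov}

Let $\phi_t$ be the geodesic flow on the unit tangent bundle $SM$, which carries
the Sasaki metric, and let $\mathbf V\subset TSM$ be the vertical bundle. A vector
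$\zeta\in\mathbf V$ corresponds to a normal Jacobi field $Y$ with $Y(0)=0$, and
$|\dd\phi_t\zeta|^2=|Y(t)|^2+|Y'(t)|^2$.

The Anosov property means that the kernel of the Liouville form, which contains
$\mathbf V$, has a continuous invariant splitting $E_s\oplus E_u$ with
\[
\|\dd\phi_t|_{E_s}\|+\|\dd\phi_{-t}|_{E_u}\|\leqslant Ce^{-ct},\qquad t\geqslant0,
\]
for some $c>0$. Besides this definition we use only Klingenberg's theorem
\cite{Kli,Man}: \emph{an Anosov manifold has no conjugate points, and
$\mathbf V\cap E_s=\{0\}$.}

\subsection{Feller processes}\label{ssec:feller}

Two general properties of Feller processes are needed, see \cite[Chapter 4]{EK}.
First, $f(X_t)-\int_0^t\A f(X_s)\,\dd s$ is a martingale for $f\in C^\infty(M)$.
Second, $X$ is quasi-left-continuous: if stopping times $\sigma_k$ increase to a
finite limit $\sigma$, then $X_{\sigma_k}\to X_\sigma$ almost surely.

\subsection{Riesz potentials}\label{ssec:riesz}

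Let $\B\subset\R^n$ be the open unit ball. For a measure $\rho$ on $\overline\B$, set
\[
U\rho(x)=\gamma_{2\alpha}\int|x-y|^{2\alpha-n}\,\dd\rho(y),\qquad
I(\rho)=\int U\rho\,\dd\rho.
\]
The energy $I$ is positive definite: if $\rho\neq\rho'$ are positive measures of
finite energy, then $I(\rho-\rho')>0$ \cite[Chapter I]{Lan}. Let $\mu$ be the
probability measure on $\B$ with density proportional to $(1-|y|^2)^{-\alpha}$.
Polar coordinates and Euler's beta integral give
\begin{equation}\label{eq:moments}
\gamma_s\int|y|^{s-n}\,\dd\mu(y)=\kappa_s,\qquad 0<s<n.
\end{equation}
The next lemma is due to M.~Riesz \cite{Rie}. We include a proof.

\begin{lem}\label{lem:riesz}
We have $U\mu=\kappa_{2\alpha}$ on $\overline\B$.
\end{lem}

\begin{proof}
By \eqref{eq:moments}, it is enough to see that $U\mu$ is constant on $\overline\B$.
In polar coordinates $y=x+t\theta$, the value $U\mu(x)$ is a fixed multiple of the
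average over unit vectors $\theta$ of
\[
\int_{t_-}^{t_+}z(t)^\alpha\,\frac{\dd t}{|t|},\qquad
z(t)=\frac{t^2}{(t_+-t)(t-t_-)},
\]
where $t_-\leqslant0\leqslant t_+$ are the roots of $|x+t\theta|^2=1$. If $|x|<1$,
each $z>0$ has two preimages in $(t_-,t_+)$, with product $t_-t_+z/(1+z)$. If $|x|=1$
and $t_-\neq t_+$, it has the single preimage $(t_-+t_+)z/(1+z)$. In both cases
$\dd t/|t|$ is pushed forward to $\dd z/(z(1+z))$, so the integral does not
depend on $t_\pm$.
\end{proof}

\section{Properties of the generator}\label{sec:generator}

\subsection{Short and long jumps}

Let $S_tf(p)=\int_{S_pM}f(\exp_ptv)\,\dd v$. The Liouville measure is invariant
under $\phi_t$ and under $v\mapsto-v$, so $S_t$ is symmetric on $L^2(M)$. Hence
$\A=C(n,\alpha)\int_0^\infty(S_t-S_0)\,t^{-1-2\alpha}\,\dd t$ is symmetric on
$C^\infty(M)$.

Fix an even $\chi\in C_c^\infty((-r_{\mathrm{inj}},r_{\mathrm{inj}}))$ equal to $1$
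on some interval $[0,r_0]$, $r_0>0$. Put
$a(t)=C(n,\alpha)(1-\chi(t))|t|^{-1-2\alpha}$. Then
\begin{equation}\label{eq:split}
\A=-T_{2\alpha,\chi}+K,\qquad K=\int_0^\infty a(t)S_t\,\dd t.
\end{equation}
The first term is described by \eqref{eq:quant}, so it remains to study the
symmetric operator $K$.

\subsection{Generator on the torus and on Anosov manifolds}

In both cases there are no conjugate points. So each point $o$ of the universal
cover $\widetilde M$ is the centre of global polar coordinates $(r,v)$, in which
$\dvol=\Theta\,\dd r\,\dd v$ with $\Theta>0$ for $r>0$. Let $N=\nabla r$. We call a
tensor \emph{bounded} if its norm is bounded on $\{r\geqslant r_0\}$, uniformly in $o$.

\begin{prop}\label{prop:distortion}
For every $k\geqslant1$, the tensors $\nabla^kr$ and $\nabla^k\log\Theta$ are bounded.
\end{prop}

\begin{proof}
On the torus, $r=|x-o|$ and $\Theta=r^{n-1}$, so the claim is clear. Assume that
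$M$ is Anosov.

\smallskip
\emph{Step 1: the Hessian of $r$ is bounded.} Let $-\lambda^2<0$ be a lower bound
for the sectional curvature, and let $e$ be a parallel unit normal field along a
ray from $o$. By the Riccati equation, $h=\nabla^2r(e,e)$ satisfies
$h'\leqslant\lambda^2-h^2$. Since $h$ is finite on all of $(0,\infty)$, comparison
with the solutions of $h'=\lambda^2-h^2$ gives
$-\lambda\leqslant h\leqslant\lambda\coth(\lambda r)$. Also $\nabla^2r(N,\cdot)=0$.

\smallskip
\emph{Step 2: every normal Jacobi field with $Y(0)=0$ satisfies}
\begin{equation}\label{eq:jacobi}
|Y(s)|\leqslant Ce^{-c(t-s)}|Y(t)|,\qquad r_0\leqslant s\leqslant t.
\end{equation}
Decompose the corresponding vertical vector as $\zeta=\zeta^-+\zeta^+\in E_s\oplus E_u$.
Since $\mathbf V\cap E_s=\{0\}$ and $SM$ is compact, $|\zeta^-|\leqslant C|\zeta^+|$,
and hence $|\dd\phi_s\zeta^-|\leqslant C|\dd\phi_s\zeta^+|$ for $s\geqslant0$. Therefore
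\[
|Y(s)|\leqslant C|\dd\phi_s\zeta^+|\leqslant Ce^{-c(t-s)}|\dd\phi_t\zeta^+|
\leqslant Ce^{-c(t-s)}|\dd\phi_t\zeta|.
\]
Finally $Y'=\nabla_YN$, so $|\dd\phi_t\zeta|\leqslant C|Y(t)|$ by Step 1.

\smallskip
\emph{Step 3: let $f$ be $r$ or $\log\Theta$, and $T=\nabla^kf$. If the Lie derivative
$\mathcal L_NT$ and the function $N^kf$ are bounded, then $T$ is bounded.}
At a point with $r=t\geqslant r_0$, it suffices to bound $T$ on unit vectors
$y_1,\dots,y_k$, each equal or orthogonal to $N$. If all are equal to $N$, the value
is $N^kf$, because $\nabla_NN=0$. Otherwise, transport the $y_i$ back along the ray
by the flow of $N$. Each resulting field $Y_i$ is either $N$ or a normal Jacobi field
vanishing at $o$. At least one is of the second kind, so \eqref{eq:jacobi} gives
\[
\Bigl|\frac{\dd}{\dd s}T(Y_1,\dots,Y_k)\Bigr|
=|(\mathcal L_NT)(Y_1,\dots,Y_k)|\leqslant Ce^{-c(t-s)},\qquad r_0\leqslant s\leqslant t.
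\]
At $s=r_0$ the value $T(Y_1,\dots,Y_k)$ is bounded uniformly, by \eqref{eq:jacobi} and
the compactness of $M$. Integrating over $[r_0,t]$ proves the claim.

\smallskip
\emph{Step 4: induction on $k$.} Let $f$ be $r$ or $\log\Theta$, and suppose that
$\nabla^jf$ is bounded for $1\leqslant j<k$. Expand
$\nabla^k(Nf)=\nabla^k g(\nabla r,\nabla f)$ by the Leibniz rule, and let $\Sigma_i$
be the sum of the terms in which exactly $i$ of the $k$ derivatives fall on
$\nabla r$. Thus
\begin{equation}\label{eq:leibniz}
\nabla^k(Nf)=\Sigma_0+\dots+\Sigma_k,
\end{equation}
where $\Sigma_i$ is a sum of contractions of $\nabla^{i+1}r\otimes\nabla^{k-i+1}f$.
Up to the order of the covariant derivatives of $f$, the tensor $\Sigma_0+\Sigma_1$ is
\[
(\nabla_N\nabla^kf)(Y_1,\dots,Y_k)+\sum_{l=1}^k\nabla^kf(Y_1,\dots,\nabla_{Y_l}N,\dots,Y_k)
=(\mathcal L_N\nabla^kf)(Y_1,\dots,Y_k).
\]
By the Ricci identities, reordering produces only contractions of $\nabla^jf$,
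$1\leqslant j<k$, with $N$, $\nabla^2r$, and the curvature tensor and its derivatives.
So $\Sigma_0+\Sigma_1-\mathcal L_N\nabla^kf$ is bounded.

Take first $f=r$. The cases $k=1,2$ are known, so let $k\geqslant3$. The left-hand
side of \eqref{eq:leibniz} vanishes, since $Nr=1$. By symmetry
$\Sigma_k+\Sigma_{k-1}=\Sigma_0+\Sigma_1$, and the terms $\Sigma_i$ with
$2\leqslant i\leqslant k-2$ are bounded by the induction hypothesis. Hence
$\mathcal L_N\nabla^kr$ is bounded. As $N^kr=0$, Step 3 shows that $\nabla^kr$ is
bounded. This settles all the derivatives of $r$.

Now take $f=\log\Theta$ and $k\geqslant1$. Then $Nf=\Delta r$, so $\nabla^k(Nf)$ and
$N^kf=N^{k-1}\Delta r$ are bounded. The $\Sigma_i$ with $i\geqslant2$ are bounded by the
induction hypothesis. Hence $\mathcal L_N\nabla^kf$ is bounded, and Step 3 applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generator}(i)]
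By \eqref{eq:quant} and \eqref{eq:split}, it suffices to show that $K$ has a smooth
kernel. Let $o$ be a lift of $p\in M$. In polar coordinates, $Kf(p)$ is the integral
over $\widetilde M$ of the lift of $f$ against $F=a(r)/\Theta$. So the kernel $K(p,q)$ is
the sum of $F$ over the lifts of $q$. The function $F$ is supported in
$\{r\geqslant r_0\}$, and Proposition \ref{prop:distortion} gives
$|\nabla^kF|\leqslant C_kr^{-1-2\alpha}/\Theta$. Therefore
\[
\int_{\widetilde M}|\nabla^kF|\,\dvol\leqslant C_k'\int_{r_0}^\infty r^{-1-2\alpha}\,\dd r<\infty,
\qquad k\geqslant0.
\]
Thus $K(p,\cdot)$ is bounded in every $W^{k,1}(M)$, hence in every $C^k(M)$, uniformly
in $p$. In particular $\Delta_q^mK\in L^\infty(M\times M)$ for all $m$. Since $K$ is
symmetric, the same holds for $\Delta_p^mK$. The operator $\Delta_p^m+\Delta_q^m$ is
elliptic of order $2m$ on $M\times M$, so $K\in H^{2m}(M\times M)$ for all $m$.
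\end{proof}

\subsection{Generator on the sphere}

\begin{proof}[Proof of Theorem \ref{thm:generator}(ii)]
Here $S_t$ is even and $2\pi$-periodic in $t$, and $S_{\pi-t}=S_t\J$. So
$K=\int_0^\pi\tilde a(t)S_t\,\dd t$, where $\tilde a(t)=\sum_{k\in\Z}a(t+2\pi k)$ is
smooth, even and $2\pi$-periodic, with $\tilde a(\pi)=b$. Choose an even
$\eta\in C_c^\infty((-\pi,\pi))$ such that $\eta(t)+\eta(\pi-t)=1$ on $[0,\pi]$. The functions
$\beta_0(t)=\eta(t)\tilde a(t)$ and $\beta_1(t)=\eta(t)\tilde a(\pi-t)$ are even, and
\[
K=\int_0^\pi\beta_0(t)S_t\,\dd t+\int_0^\pi\beta_1(t)S_t\J\,\dd t
=\gamma_1^{-1}T_{-1,\beta_0}+\gamma_1^{-1}T_{-1,\beta_1}\J.
\]
Set $A=-T_{2\alpha,\chi}+\gamma_1^{-1}T_{-1,\beta_0}$ and $Q=\gamma_1^{-1}T_{-1,\beta_1}$.
Their symbols are given by \eqref{eq:quant}, with $\beta_1(0)=b$. The operators
$A,Q,\J$ commute with isometries. By Schur's lemma they act by scalars on each space of
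spherical harmonics, so they commute with one another.
\end{proof}

\subsection{Mapping properties of the generator}

\begin{proof}[Proof of Corollary \ref{cor:green}]
We treat the three cases together by setting $A=\A$ and $Q=Q\J=0$ when $M$ is not the
sphere. Let $V\geqslant0$ be smooth. The operator $\A-V$ differs from the elliptic
operator $A$ by an operator which is bounded on every Sobolev space. Hence
$\A-V:H^{\sigma+2\alpha}\to H^\sigma$ is Fredholm for all $\sigma\in\R$, and a
distribution $w$ is smooth whenever $(\A-V)w$ is. By symmetry, the range of $\A-V$ is
the orthogonal of its null space.

Let $w$ be a real element of this null space. After a change of sign, it has a
non-negative maximum at some point $p$. Then $\A w(p)=V(p)w(p)\geqslant0$, while the
integrand in \eqref{eq:A} is non-positive. So $w\circ\exp_p$ is constant. Thus $w$ is
constant and $Vw=0$. This proves (i). With $V=0$, it shows that $\A^+$ exists and is
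bounded on every Sobolev space.

By Theorem \ref{thm:generator}, $(A-Q\J)\A=A^2-Q^2$, which lies in $\Psi^{4\alpha}$ and
has principal symbol $|\xi|^{4\alpha}$. Let $H$ be a parametrix for it, so that
$H(A-Q\J)\A=\mathrm{Id}+R$ with $R$ smoothing. Composing on the right with $\A^+$, and
using $\A\A^+f=f-\langle f\rangle$, we find
\[
\A^+=HA-HQ\J\quad\text{modulo smoothing operators.}
\]
The operator $HA\in\Psi^{-2\alpha}$ has principal symbol $-|\xi|^{-2\alpha}$. On the
sphere, $HQ\in\Psi^{-1-4\alpha}$ has principal symbol $b\gamma_1^{-1}|\xi|^{-1-4\alpha}$,
and the kernel of $HQ\J$ is $(HQ)(p,-q)$. The first kernel is singular only at $q=p$,
and the second only at $q=-p$. So (ii) and (iii) follow from \eqref{eq:kernel}.
\end{proof}

\section{Expected Stopping Time for Random Search}\label{sec:time}

\subsection{The potential formula}

It is convenient to work with the open ball. Let
\[
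\tau_\eps^\circ=\inf\{t\geqslant0\mid X_t\in B_\eps\},\qquad
u_\eps^\circ(p)=\E_p(\tau_\eps^\circ).
\]
Identify $T_{p_0}M$ isometrically with $\R^n$, and put $\psi_\eps(x)=\exp_{p_0}(\eps x)$
for $x\in\overline\B$. The following proposition is proved in \S\ref{sec:formula}.

\begin{prop}\label{prop:formula}
Let $0<\eps<r_{\mathrm{inj}}$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item There are smooth functions $w_1\geqslant w_2\geqslant\dots\geqslant0$ converging
pointwise to $u_\eps^\circ$, and probability measures $\rho_\ell$ on $\overline\B$, such
that for all $\ell\geqslant1$ and $p\in M$,
\begin{equation}\label{eq:formula}
w_\ell(p)-\langle w_\ell\rangle=|M|\int\G(p,\psi_\eps(y))\,\dd\rho_\ell(y).
\end{equation}
\item As $\eps'$ decreases to $\eps$, the functions $u_{\eps'}^\circ$ increase pointwise
to $u_\eps$.
\end{enumerate}
\end{prop}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:precise}}

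By Proposition \ref{prop:formula}(ii) and monotone convergence, $u_\eps(p)$ and
$\langle u_\eps\rangle$ are the right limits in $\eps$ of $u^\circ_\eps(p)$ and
$\langle u^\circ_\eps\rangle$. So it is enough to prove the three estimates for
$u_\eps^\circ$. Note that $\langle w_\ell\rangle\to\langle u_\eps^\circ\rangle$ as
$\ell\to\infty$, by dominated convergence.

In normal coordinates, the metric on $B_{3\eps}$ is Euclidean up to a factor
$1+\Oh(\eps^2)$. Hence $d(\psi_\eps(x),\psi_\eps(y))=\eps|x-y|(1+\Oh(\eps^2))$ for
$x,y\in\overline\B$. Insert \eqref{eq:Gdiag} into \eqref{eq:formula}. Since $\rho_\ell$
is positive, the relative error passes through the integral:
\begin{equation}\label{eq:inner}
w_\ell(\psi_\eps(x))=\langle w_\ell\rangle
-|M|\,\eps^{2\alpha-n}\bigl(1+\Oh(\omega_{2\alpha}(\eps))\bigr)\,U\rho_\ell(x),
\end{equation}
uniformly in $x\in\overline\B$ and in $\ell$.

\begin{proof}[Proof of (i)]
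Integrate \eqref{eq:inner} against $\mu$. By Tonelli's theorem and Lemma \ref{lem:riesz},
\[
\int U\rho_\ell\,\dd\mu=\int U\mu\,\dd\rho_\ell=\kappa_{2\alpha}.
\]
As $\ell\to\infty$, the integral of the left-hand side of \eqref{eq:inner} tends to $0$,
because $u_\eps^\circ=0$ on $B_\eps$. Therefore
\[
\langle u_\eps^\circ\rangle=|M|\,\kappa_{2\alpha}\,\eps^{2\alpha-n}
\bigl(1+\Oh(\omega_{2\alpha}(\eps))\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii)]
The function $\G(p,\cdot)$ is smooth near $p_0$, and $\rho_\ell$ is a probability
measure. So the right-hand side of \eqref{eq:formula} is $|M|\,\G(p,p_0)+\Oh(\eps)$,
uniformly in $\ell$. Let $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $s=1+4\alpha<n$. For each $\eps$, choose $\ell$ so large that $w_\ell$ is within $1$
of $u_\eps^\circ$, both at $-p_0$ and in mean, and write $\rho^\eps$ for the corresponding
measure $\rho_\ell$. By \eqref{eq:formula} and \eqref{eq:Ganti},
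\[
u_\eps^\circ(-p_0)-\langle u_\eps^\circ\rangle
=-|M|\,b\gamma_1^{-1}\eps^{s-n}(1+o(1))\,\gamma_s\!\int|y|^{s-n}\,\dd\rho^\eps(y)+\Oh(1).
\]
In view of \eqref{eq:moments}, it remains to show that
\begin{equation}\label{eq:goal}
\int|y|^{s-n}\,\dd\rho^\eps(y)\to\int|y|^{s-n}\,\dd\mu(y).
\end{equation}
Since $w_\ell\geqslant0$, equation \eqref{eq:inner} and point (i) give
\begin{equation}\label{eq:upper}
\sup_{\overline\B}U\rho^\eps\leqslant\kappa_{2\alpha}+o(1).
\end{equation}
Let $\rho$ be a weak limit point of $\rho^\eps$ as $\eps\to0$. It is a probability
measure on $\overline\B$. The Riesz kernel is lower semicontinuous, so
$U\rho\leqslant\kappa_{2\alpha}$ on $\overline\B$, and hence
$I(\rho)\leqslant\kappa_{2\alpha}$. By Lemma \ref{lem:riesz},
\[
I(\rho-\mu)=I(\rho)-2\int U\mu\,\dd\rho+I(\mu)=I(\rho)-\kappa_{2\alpha}\leqslant0.
\]
Thus $\rho=\mu$, and $\rho^\eps\to\mu$ weakly. Finally, \eqref{eq:upper} at $x=0$ controls
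the singularity in \eqref{eq:goal}: for all $\delta>0$ and all small $\eps$,
\[
\int_{|y|\leqslant\delta}|y|^{s-n}\,\dd\rho^\eps(y)
\leqslant\delta^{1+2\alpha}\int|y|^{2\alpha-n}\,\dd\rho^\eps(y)\leqslant C\delta^{1+2\alpha}.
\]
Together with the weak convergence, this proves \eqref{eq:goal}.
\end{proof}

\section{Proof of the potential formula}\label{sec:formula}

\begin{proof}[Proof of Proposition \ref{prop:formula}]
(i) Choose a smooth $V\geqslant0$ which is positive exactly on $B_\eps$. By Corollary
\ref{cor:green}(i), there is a real $w_\ell\in C^\infty(M)$ with
\begin{equation}\label{eq:penalized}
\A w_\ell=\ell Vw_\ell-1.
\end{equation}
Let $Z_t=\exp(-\ell\int_0^tV(X_s)\,\dd s)$. By \S\ref{ssec:feller} and the product rule,
$Z_tw_\ell(X_t)+\int_0^tZ_s\,\dd s$ is a martingale, so
\[
w_\ell(p)=\E_p\bigl(Z_tw_\ell(X_t)\bigr)+\int_0^t\E_p(Z_s)\,\dd s.
\]
Since $w_\ell$ is bounded, the non-increasing function $t\mapsto\E_p(Z_t)$ is integrable
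on $(0,\infty)$, and hence tends to $0$. Letting $t\to\infty$ gives the Feynman--Kac formula
\[
w_\ell(p)=\E_p\int_0^\infty\exp\Bigl(-\ell\int_0^tV(X_s)\,\dd s\Bigr)\dd t.
\]
In particular $w_\ell$ is non-negative and non-increasing in $\ell$. The paths are
right-continuous and $B_\eps$ is open, so $\int_0^tV(X_s)\,\dd s$ vanishes if and only if
$t\leqslant\tau_\eps^\circ$. By dominated convergence,
$w_\ell(p)\to\E_p(\tau_\eps^\circ)=u_\eps^\circ(p)$, which is therefore finite.

Since $\A$ is symmetric and annihilates constants, integrating \eqref{eq:penalized} over
$M$ shows that $|M|^{-1}\ell Vw_\ell\,\dvol$ is a probability measure. It is carried by
$B_\eps$, and we let $\rho_\ell$ be its image under $\psi_\eps^{-1}$. Applying $\A^+$ to
\eqref{eq:penalized} gives $w_\ell-\langle w_\ell\rangle=\A^+(\ell Vw_\ell)$, which is
\eqref{eq:formula}.

\smallskip
(ii) Let $\eps_k>\eps$ decrease to $\eps$. The stopping times
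$\sigma_k=\tau^\circ_{\eps_k}$ increase to a limit
$\sigma\leqslant\tau_\eps\leqslant\tau_\eps^\circ$, which is almost surely finite by (i).
By right-continuity, $X_{\sigma_k}\in\overline{B_{\eps_k}}$. By quasi-left-continuity,
$X_\sigma\in\overline{B_\eps}$ almost surely. Hence $\sigma=\tau_\eps$ almost surely, and
monotone convergence concludes the proof.
\end{proof}

\end{document}
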